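# Arcs, symplectic resolutions and the Nash map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Nash map is bijective for every complex variety, normal or not, that has a projective symplectic resolution. In the normal case the Nash components correspond to the crepant divisors together with the components of the singular locus of codimension at least four. The proof rests on a purity theorem for the exceptional locus of a symplectic resolution. We also show that the families of arcs through a point of a nilpotent cone correspond to the components of its Springer fibre.

## 1. Introduction

Nash [N] attached an essential divisor to every maximal family of arcs through the singular locus of a variety, and asked whether all essential divisors arise in this way. The answer is yes for toric varieties [IK], for non-normal toric and pretoric varieties [I1], and for surfaces [FP]. There are counterexamples in every dimension $\ge 3$ ([IK], [dF], [JK]). This leaves the question raised by Ishii in [I1]: for which classes of varieties is the Nash map bijective?

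De Fernex and Docampo [dFD] proved that every exceptional divisor of a minimal model lies in the image of the Nash map. So the map is bijective if there is a non-singular minimal model whose exceptional locus is a divisor. Their theorem says nothing about exceptional components of higher codimension. Such a component may or may not give an essential divisor.

Symplectic resolutions are the higher-dimensional analogues of the minimal resolutions of rational double points. They include Springer resolutions, resolutions of quiver varieties, and all birational contractions of projective hyperkähler manifolds. Their exceptional loci often have components of several codimensions. We prove that **the Nash map is bijective for every variety with a projective symplectic resolution** (Theorem 5.5). There is no restriction on the dimension, and neither normality nor a group action is assumed. For normal varieties we list the Nash components (Corollary 5.6). We also solve the local Nash problem of [I2] at points with an equidimensional fibre, which gives a correspondence of McKay type between arcs and Springer fibres (Theorem 5.7).

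The geometric input is Theorem 4.3. For an exceptional component of codimension $c\ge2$, every component of its general fibre is a non-singular $\mathbb P^c$. Moreover, this $\mathbb P^c$ is the whole fibre of the resolution unless it meets an exceptional divisor. In particular, **the exceptional components of a small symplectic resolution correspond bijectively to the components of the singular locus**.

It was known that exceptional components are coisotropic and that the components of their general fibres have normalization $\mathbb P^c$ ([Wi], [HY], [CMS]). For isolated singularities the local structure was stated in [CMS] and proved in dimension four in [WW]. It is also the subject of the recent preprint [LL]. We claim no novelty for the isolated case, and we do not use these results. The difficulty for the Nash problem lies in the components over special points of a non-isolated singular locus.

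Section 2 collects facts on rational curves. In Section 3 we use vanishing cycles to show that the general fibres are immersed projective spaces. Section 4 contains the purity theorem, and Section 5 its application to arcs.

All varieties are irreducible and defined over $\mathbb C$.

## 2. Rational curves on a symplectic resolution

**Definition 2.1.** A *symplectic resolution* of a variety $X$ is a projective birational morphism $\varphi:Y\to X$, where $Y$ is non-singular and carries a closed, everywhere non-degenerate regular 2-form $\omega$.

Since $K_Y$ is trivial, $\varphi$ is an isomorphism over the non-singular locus of $X$. Until the end of Section 4, $X$ is normal and affine of dimension $2n$. Then the exceptional locus $\operatorname{Ex}=\varphi^{-1}(\operatorname{Sing}X)$ is the union of all complete curves in $Y$. We use two known facts.

(a) The fibres of $\varphi$ are rationally chain connected [HM, Corollary 1.5].

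(b) At a general point of a subvariety $Z\subset Y$, the tangent space of the fibre of $Z\to\varphi(Z)$ lies in the kernel of $\omega|_Z$ [Ka, Lemma 2.9]. In particular, the fibres of $\varphi$ have dimension $\le n$.

**2.2.** Let $M$ be the moduli space of morphisms $f:\mathbb P^1\to Y$ that are birational onto their images, modulo the substitutions $t\mapsto\alpha t+\beta$. Put $\operatorname{ev}(f)=f(\infty)$, and let $\psi$ be the line bundle of cotangent lines at the marked point $\infty$. Degrees of curves are measured with a fixed very ample line bundle on $Y$.

We repeatedly use the following property of a $\mathbb P^1$-bundle over a complete non-singular curve:

$$\text{if one section has negative self-intersection, all others have positive self-intersection.}\tag{2.2.1}$$

A section contracted by a generically finite morphism is negative. Hence $\psi$ has positive degree on every complete curve in a fibre of $\operatorname{ev}$.

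**2.3.** Let $\mathcal W\subset Y$ be a convex Darboux chart with coordinates $(q,p)\in\mathbb C^n\times\mathbb C^n$. Let $\mathcal D$ be the space of maps $h:\{|t|\le1\}\to Y$ of class $C^{1,1/2}$ that are holomorphic in the interior and send the unit circle into $\mathcal W$. It is a complex Banach manifold [Fo]. On the circle we write
$$h=\sum_{j\in\mathbb Z}h_jt^j,\qquad h_j=(q_j,p_j).$$

A morphism $f:\mathbb P^1\to Y$ sending $\{1\le|t|\le\infty\}$ into $\mathcal W$ is the same as a point of $\mathcal D$ with $f_j=0$ for $j\ge1$. At such a point, the differential of $h\mapsto\sum_{j\ge N}h_jt^j$ has kernel and cokernel
$$H^i\bigl(\mathbb P^1,f^*T_Y\otimes\mathcal O(N-1)\bigr),\qquad i=0,1,\tag{2.3.1}$$
by the Čech description of cohomology. It is therefore Fredholm of index $2nN$.

For tangent vectors $a,b$ at any $h\in\mathcal D$, the function $\omega(a,b)$ is holomorphic on the disc. By Cauchy's theorem,
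$$\sum_j\omega(a_j,b_{-1-j})=0.\tag{2.3.2}$$
For the same reason $\oint\omega(a,\partial_th)\,dt=0$, so $\oint\omega(h,\partial_th)\,dt$ is locally constant on $\mathcal D$. Thus every $h$ near $f$ satisfies
$$\sum_{j\ge1}j\,\omega(h_{-j},h_j)=0.\tag{2.3.3}$$

Part (i) of the next lemma is due to Ran [Ra]. Part (ii) is a version for curves with a pole.

**Lemma 2.4.** (i) *Every component of $M$ has dimension $\ge 2n-1$.*

(ii) *Let $f$ be non-constant as above, let $\Pi\subset\mathbb C^n\setminus\{0\}$ be an affine hyperplane, and let $b_0\in\Pi$. Near $(f,0,b_0)$, the equations*
$$h_1=(ub,0),\qquad h_j=0\quad(j\ge2),\qquad b\cdot p_{-1}=0$$
*for $(h,u,b)\in\mathcal D\times\mathbb C\times\Pi$ define a finite-dimensional analytic set whose components have dimension $\ge3n$.*

*Proof.* Choose $k\ge1$ and $a\in\mathbb C^{2n}$ with $\omega(f_{-k},a)\ne0$. Introduce a new variable $\kappa$, and replace the first two conditions in (ii) by
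$$\sum_{j\ge1}h_jt^j=(ub,0)\,t+\kappa a\,t^k.$$
This is a Fredholm equation of index $3n+1$. Together with $b\cdot p_{-1}=0$, it defines an analytic set of dimension $\ge3n$ at every point. On this set (2.3.3) reads $\kappa k\,\omega(h_{-k},a)=0$, so $\kappa=0$. This proves (ii).

The same argument without $u$ and $b$ shows that parametrized curves move in dimension $\ge2n+1$, which is (i). ∎

The next reduction is well known (cf. [Wi], [Ka]).

**Lemma 2.5.** *Let $Z$ be a component of $\operatorname{Ex}$ of codimension $c$, and let $F$ be the fibre of $\varphi$ over a general point $x\in\varphi(Z)$. Then $\varphi(Z)$ has codimension $2c$. There is a $2c$-dimensional symplectic resolution $Y'\to X'$ with fibre $F$, such that $Y$ is biholomorphic near $F$ to the product of $Y'$ and a ball. The components of $Z\cap F$ are $c$-dimensional components of the exceptional locus of $Y'$.*

*Proof.* Let $z\in Z$ be very general. By (a) there are rational curves through $z$, and they lie in $Z$. Those of least degree cannot break, so they form a projective subset of $\operatorname{ev}^{-1}(z)$. It has dimension $\ge c-1$ by Lemma 2.4. By (2.2.1), these curves sweep out a set of dimension $\ge c$ in a fibre of $\varphi$. It now follows from (b) that the general fibre of $Z\to\varphi(Z)$ has dimension $c$ and tangent space $(T_zZ)^\perp$.

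Choose functions $g_1,\dots,g_{2n-2c}$ on $X$ that restrict to local coordinates on $\varphi(Z)$ at $x$. At a general point $z$ of $Z\cap F$, their Hamiltonian vectors form a basis of $T_zZ/(T_zZ)^\perp$. So $\det\{g_i,g_j\}$, which is a function on $X$, does not vanish at $x$.

Hence $Y'=\{g=g(x)\}$ is non-singular and symplectic near $F$, and the Hamiltonian flows of the $g_i$ give the product decomposition. Under this decomposition, $\operatorname{Ex}$ is the product of the exceptional locus of $Y'$ with the ball. Finally, $Z\cap Y'=Z\cap F$ near $F$. ∎

## 3. Minimal curves on an exceptional component

In this section, and up to Proposition 4.2, we assume that $n\ge2$ and that $Z$ is an $n$-dimensional component of $\operatorname{Ex}$ contained in a fibre $F$. By (b), $Z$ is Lagrangian. We show that it is an immersed projective space.

Fix a very general point $z\in Z$ and a Darboux chart $\mathcal W$ centred at $z$ with $\operatorname{Ex}\cap\mathcal W=\{p=0\}$. Let $H\subset\operatorname{ev}^{-1}(z)$ be the reduced projective scheme of curves of least degree. We first recall a result of Kebekus [Ke], with its proof.

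**Lemma 3.1.** *Every $f\in H$ is immersive at $\infty$, and the tangent map $H\to\mathbb P^{n-1}$, $f\mapsto[q_{-1}]$, is finite.*

*Proof.* Suppose the first assertion fails. Then there is an irreducible closed family in $M$ of curves of this degree, not immersive at $\infty$, whose marked points dominate $Z$.

For such a curve, the barycentre in $\mathbb P^1\setminus\{\infty\}$ of a hyperplane section avoiding $\infty$ is independent of the hyperplane. Indeed, the ratio of two equations has derivative zero at $\infty$. So the universal curve has two disjoint sections, the marked point and the barycentre.

The universal curve has dimension $\ge n+1$. Its fibre over $Z$ through a very general point is therefore of positive dimension, and it is complete by minimality of the degree. A curve in this fibre gives a ruled surface with a negative section and two other sections that are disjoint. Disjoint sections have opposite self-intersections, which contradicts (2.2.1).

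The tangent map pulls $\mathcal O(1)$ back to $\psi$, so it is finite by 2.2. ∎

**3.2.** We describe $H$ as a family of Lagrangian intersections. The idea of viewing spaces of maps in this way comes from [PTVV], and the idea of gluing vanishing cycles up to sign from [BBDJS]. What we need is proved directly.

For small $\varepsilon>0$ put
$$T=\{\tau=(\xi,\zeta)\in\mathbb C^n\times\mathbb C^n\mid \zeta\cdot\xi=1,\ \ \varepsilon<|\xi|<2\varepsilon,\ \ |\zeta|<2/\varepsilon\}.$$
This manifold is homotopy equivalent to $S^{2n-1}$, so it is *simply connected*.

A member of $H$ with tangent direction $[\xi]$ has a unique parametrization with $q_{-1}=\xi$ and $\zeta\cdot q_{-2}=0$. For small $\varepsilon$, all these parametrizations send $\{|t|\ge1\}$ into $\mathcal W$. Thus $G=H\times_{\mathbb P^{n-1}}T$ is embedded in $\mathcal D\times T$ and is finite over $T$.

Take $N\ge2$ so large that $H^1(f^*T_Y(N-1))=0$ for all $f\in H$. By (2.3.1),
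$$\Lambda=\{h\in\mathcal D\mid h_j=0\text{ for }j\ge N\}$$
is a manifold of dimension $2nN$ near the curves of $G$. Give
$$\mathbb E=\bigoplus_{j=-N}^{N-1}\mathbb C^{2n}t^j$$
the symplectic form $\Omega(a,b)=\sum_j\omega(a_j,b_{-1-j})$, and let $\iota:\Lambda\to\mathbb E$ be the truncation. The kernel of $d\iota$ at $f$ is $H^0(f^*T_Y(-N-1))$, which vanishes by Serre duality. By (2.3.2), $\iota$ is a Lagrangian immersion.

For $\tau=(\xi,\zeta)$, let $L_\tau\subset\mathbb E$ be the affine Lagrangian subspace
$$q_j=0\ \ (j\ge0),\qquad q_{-1}=\xi,\qquad\zeta\cdot q_{-2}=0,\qquad p_j=0\ \ (j\ge2),\qquad p_1\in\mathbb C\zeta.$$

**Lemma 3.3.** *Let $(h,\tau')\in\Lambda\times T$ be close to $(f,\tau)\in G$. Then $\iota(h)\in L_{\tau'}$ if and only if $(h,\tau')\in G$.*

*Proof.* Let $\iota(h)\in L_{\tau'}$. By (2.3.3), $p_1\cdot\xi'=0$, so $p_1=0$. Hence $h$ extends to a rational curve of the same degree as $f$. This curve lies in $\operatorname{Ex}$, so $p_0=0$ and $h(\infty)=z$. The converse is clear. ∎

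So $f$ is an isolated point of $\iota^{-1}(L_\tau)$. Let $\mu(f,\tau)$ be its multiplicity. We interpret it as a Milnor number.

On $\mathbb E\times\mathbb C$, consider the 1-forms $\beta$ with affine-linear coefficients that satisfy $d\beta=\Omega$ and vanish at every point of $L_\tau\times\{0\}$. Let $A_0,\dots,A_m$ be independent affine equations of $L_\tau\times\{0\}$, where $m=2nN$. Then $\beta=\sum A_i\beta_i$ with constant forms $\beta_i$. We call $\beta$ *admissible at* $(f,\tau)$ if the $\beta_i$ pull back to a basis of the cotangent space of $\Lambda\times\mathbb C$ at $(f,0)$.

The pull-back of $\beta$ to $\Lambda\times\mathbb C$ is closed. Let $\Theta_\beta$ be its local primitive vanishing at $(f,0)$. If $\beta$ is admissible, the critical scheme of $\Theta_\beta$ is $\iota^{-1}(L_\tau)\times\{0\}$. So $\Theta_\beta$ has Milnor number $\mu(f,\tau)$.

We recall three facts about isolated critical points.

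- In a family with constant Milnor number, the middle cohomology groups of the Milnor fibres form a local system [LR].
- If all critical points of a small deformation have the same critical value, there is only one of them (Gabrielov, Lazzeri, Lê; see [Le]).
- The monodromy has trace $\pm1$ on the middle cohomology [AC].

**Lemma 3.4.** *The forms admissible at $(f,\tau)$ form a non-empty connected set. Its fundamental group acts on the Milnor cohomology by $\pm1$.*

*Proof.* Take $A_0=y$, the coordinate of the factor $\mathbb C$. Choose affine coordinates on $\mathbb E$ with $\Omega=\sum_{i\ge1}dA_i\wedge dB_i$, and put $B_0=0$. The forms under consideration are
$$\beta=\sum_iA_i\Bigl(dB_i+\sum_jR_{ij}\,dA_j\Bigr),\qquad R\text{ symmetric}.$$

The map $(dA,dB)$ identifies the tangent space of $\Lambda\times\mathbb C$ with a Lagrangian subspace of $\mathbb C^{m+1}\oplus\mathbb C^{m+1}$. Such a subspace has the form
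$$\{(a,b)\mid a\in I,\ b|_I=S(a,\cdot)\}$$
for a subspace $I$ and a symmetric form $S$ on $I$. The form $\beta$ is admissible exactly when $S+R|_I$ is non-degenerate.

So the admissible forms are an affine bundle over the space of non-degenerate quadratic forms on $I$. That space is connected, and the determinant identifies its fundamental group with $\mathbb Z$. Since $I$ contains the $y$-axis, a generator is given by a loop of functions $\Theta_0(h)+e^{i\theta}y^2$. By the Thom–Sebastiani theorem it acts as $-1$. ∎

**Lemma 3.5.** *The map $G\to T$ is an unramified covering, and $\mu(f,\tau)=1$ on $G$.*

*Proof.* Let $\beta$ be admissible at $(f,\tau)$. Deform $(\tau,\beta)$ slightly to $(\tau',\beta')$, and let $\Theta'$ be a primitive of $\beta'$ near $(f,0)$. By Lemma 3.3, its critical points are the nearby points of $G$ over $\tau'$. We claim that they have the same critical value.

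Write points of $\mathbb E$ as $e=\sum e_jt^j$. The form $\beta^0=\sum_{j\ge0}\omega(e_j,de_{-1-j})$ satisfies $d\beta^0=\Omega$ and vanishes at the points of $\mathbb E_-=\{e_j=0,\ j\ge0\}$. Its primitive on $\Lambda$ is therefore constant on $\iota^{-1}(\mathbb E_-)$ near $f$. Also $\beta'-\beta^0$ is the differential of a polynomial, and this polynomial is constant on the affine space $(L_{\tau'}\cap\mathbb E_-)\times\{0\}$. All the critical points map into that affine space, so the claim follows.

Thus $\Theta'$ has exactly one critical point, with Milnor number $\mu(f,\tau)$. Hence $G\to T$ is a covering and $\mu$ is locally constant. Every connected component of $G$ is isomorphic to $T$. Fix one of them.

Let $\mathcal A\to T$ be the manifold of admissible forms over this component, and let $\mathcal H$ be the local system of Milnor cohomology on $\mathcal A$. By Lemma 3.4, $\mathcal A\to T$ is a surjective submersion with connected fibres, and $\mathcal End(\mathcal H)$ is constant on each fibre. So $\mathcal End(\mathcal H)$ descends to $T$. Since $T$ is simply connected, *every loop in $\mathcal A$ acts on $\mathcal H$ by a scalar*. This scalar is $\pm1$, because $\mathcal H$ is defined over $\mathbb Z$.

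For $|\lambda|=1$, let $r_\lambda$ be the substitution $t\mapsto\lambda t$. It preserves $\Lambda$, sends $L_{(\xi,\zeta)}$ to $L_{(\xi/\lambda,\lambda\zeta)}$, and satisfies $r_\lambda^*\Omega=\lambda^{-1}\Omega$. Therefore $\beta_\lambda=\lambda^{-1}(r_\lambda^{-1})^*\beta$ is a loop in $\mathcal A$, and
$$\Theta_{\beta_\lambda}\circ r_\lambda=\lambda^{-1}\Theta_\beta.$$
This loop acts by the monodromy of the critical point of $\Theta_\beta$. That monodromy is thus $\pm\mathrm{id}$, with trace $\pm\mu$. By A'Campo's theorem, $\mu=1$. ∎

**Proposition 3.6.** *There is a birational immersion $\nu:P=\mathbb P^n\to Z\subset Y$. It extends to a locally biholomorphic symplectic map $\mathcal U\to Y$ from a neighbourhood of the zero section of $T^*P$.*

*Proof.* By Lemma 3.5, a connected component of $H$ maps isomorphically onto $\mathbb P^{n-1}$. Its universal curve is a $\mathbb P^1$-bundle whose marked section has normal bundle $\mathcal O(-1)$. So it is the blow-up of $P=\mathbb P^n$ at a point $o$. We obtain a morphism $\nu:P\to Z$ that is immersive at $o$.

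Let $\ell\ni o$ be a line and $f=\nu|_\ell$. Since $\mu=1$, no non-zero section of $f^*T_Y$ both vanishes doubly at $\infty$ and satisfies $\zeta\cdot q_{-2}=0$. Hence $h^0(f^*T_Y(-2))\le1$. As $f^*T_Y$ is self-dual, the sum of its positive summands has rank $\le n$, and so degree $\le n+1$. This sum receives an injection from
$$T_P|_\ell=\mathcal O(2)\oplus\mathcal O(1)^{n-1},$$
which must be an isomorphism. So $\nu$ is an immersion. It is then étale over the normalization of $Z$, and it has degree one because $\chi(\mathcal O_P)=1$.

The second assertion is standard. Extend $\nu$ to a local biholomorphism from a manifold containing $P$. The conormal bundle of $P$ is $T_P$, which is ample. The Euler sequence gives
$$H^1(T_P\otimes S^kT_P)=H^1(\Omega_P\otimes S^kT_P)=0\qquad(k\ge1).$$
By Grauert's linearization theorem [Gr, §4], a neighbourhood of $P$ is isomorphic to a neighbourhood of the zero section of $T^*P$.

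Expand $\omega$ by weights for the scaling of the fibres. The term of weight zero vanishes. The term of weight one is a non-zero multiple of the canonical form, since $H^0(\mathcal End\,T_P)=\mathbb C$. The remainder has a primitive vanishing along $P$, obtained by contraction with the Euler field. Moser's argument removes it. ∎

## 4. Purity of the exceptional locus

**Definition 4.1.** Let $\mathfrak M_d$ be the projective moduli space of pairs $(f,w)$, where $f$ is a one-pointed stable map to $Y$ of genus $0$ and degree $d>0$, and $w\in P$ lies over the image of the marked point. The pair is *inner* if $f$ lifts to a map to $P$ sending the marked point to $w$. Otherwise it is *outer*.

The inner pairs form a closed set, by properness of the space of stable maps to $P$. They also form an open set. Indeed, a small deformation of an inner map lifts to $\mathcal U$, and every compact curve in $\mathcal U$ lies in $P$.

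Since $\nu$ is finite and unramified, a map from $\mathbb P^1$ is inner as soon as its germ at the marked point lifts through $w$.

**Proposition 4.2.** *Let $V$ be a connected component of $\mathfrak M_d$ consisting of outer pairs $(f,w)$ with $f\in M$. Then some fibre of $V\to P$ has an isolated point, and $Z$ meets an exceptional divisor.*

*Proof.* Suppose $(f,w)$ is isolated in its fibre. Then $\operatorname{ev}:M\to\operatorname{Ex}$ is quasi-finite at $f$. By Lemma 2.4 (i), $\operatorname{Ex}$ has dimension $2n-1$ at $\nu(w)$. So it suffices to prove the first assertion. Assume that no fibre has an isolated point.

**Step 1.** *We have $\dim V\le n-1$.*

Otherwise the universal curve has dimension $>n\ge\dim F$. Then there is a complete curve in $V$ whose ruled surface, after base change, has a section $\sigma'$ that is contracted in $Y$ and differs from the marked section $\sigma$. This surface is generically finite over $Y$. For if all its members had the same image, the point $w$ would move along that image, and the pairs would be inner. Hence $\sigma'^2<0$.

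If $\sigma\to P$ is constant, then $\sigma^2<0$ too. If it is not, lift a neighbourhood of $\sigma$ to $\mathcal U$. The lift does not map into $P$. Its first non-zero normal derivative is a non-zero map $T_P|_\sigma\to\mathcal O_\sigma(-k\sigma)$ with $k\ge1$. Since $T_P$ is ample, again $\sigma^2<0$. This contradicts (2.2.1).

It follows that the image $V'$ of $V$ in $P$ has dimension $\le n-2$.

Fix $w\in V'$, with fibre $V_w$. Take affine coordinates $q$ on $P$ centred at $w$, and the associated Darboux chart $(q,p)$ on $T^*P$. Near $V_w$, the set $V$ is defined in $M$ by the $n$ equations $p_0=0$. Thus $\dim M\le2n-1$ near $V_w$.

For $f\in V_w$, the germ $p\circ f$ is not constant, because the pair is outer. Since the marked point can be moved along the curve, $p_{-1}$ vanishes identically on no component of $M$ near $V_w$.

Choose a general point $q=b_0$ of $P$, so that near this point the inverse image of $\operatorname{Ex}$ in $\mathcal U$ is $P$. Choose an affine hyperplane $\Pi\ni b_0$ not containing $0$. The section $b_0\cdot p_{-1}$ of $\psi$ has a zero on $V_w$, by 2.2.

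**Step 2.** *A space of curves with a pole.*

Let $(f,b)\in M\times\Pi$ be near $V_w\times\{b_0\}$ and satisfy $b\cdot p_{-1}=0$. After a choice of parametrization of $f$, Lemma 2.4 (ii) gives an analytic germ at $(f,0,b)$.

Its members continue to larger discs by their Laurent series. So a substitution $t\mapsto\alpha t+\beta$ identifies this germ with the one for the new parametrization. The substitution fixes $b$ and $p_0$, multiplies $u$ by $\alpha$, and multiplies $p_{-1}$ by $\alpha^{-1}$. The group of substitutions acts freely, because $f$ is birational onto its image.

The quotient germs therefore depend only on the point of $M\times\Pi$. They patch to a reduced complex space $Q$ with the following properties.

- Every component of $Q$ has dimension $\ge3n-2$.
- The maps $b$ and $p_0$ are holomorphic on $Q$. The bundle $\psi$ extends to $Q$, and $u$ is a section of $\psi^{-1}$.
- The set $\{u=0\}$ is the hypersurface $b\cdot p_{-1}=0$ in a neighbourhood of $V_w\times\{b_0\}$ in $M\times\Pi$.

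By Step 1, $\{u=0\}$ has dimension $\le3n-3$. So $u$ vanishes identically on no component of $Q$.

**Step 3.** *Near $V_w\times\{b_0\}$, the equation $p_0=0$ implies $u=0$.*

Suppose that $(h,u,b)$ tends to $(f,0,b_0)$ with $f\in V_w$, $p_0=0$ and $u\ne0$. On $|t|\ge1$, the Laurent series of $h$ defines a map to $T^*\mathbb C^n\subset T^*P$.

Write $T^*P=\{(\mathbf x,\mathbf y)\mid \mathbf x\ne0,\ \mathbf x\cdot\mathbf y=0\}/\mathbb C^*$. In these coordinates the map is
$$\mathbf x=(t^{-1},\,t^{-1}q),\qquad \mathbf y=(-t\,p\cdot q,\ tp).$$
Since $p_0=0$ and $b\cdot p_{-1}=0$, both vectors are holomorphic at $\infty$. Moreover $\mathbf x(\infty)=(0,ub)\ne0$. So the map extends over $\infty$.

We may take $\mathcal U$ of the form $\|\mathbf x\otimes\mathbf y\|<\delta$. By the maximum principle, the extension stays in $\mathcal U$. Hence $h$ extends to a complete curve in $Y$, which lies in $\operatorname{Ex}$.

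The value of the extension at $t=1/u$ tends to the point $(q,p)=(b_0,0)$. By the choice of $b_0$, it follows that $p\circ h\equiv0$. In the limit $p\circ f\equiv0$, a contradiction.

**Step 4.** By Step 3, after shrinking $Q$, the set $\{p_0=0\}$ is contained in $V\times\Pi$ and is proper over a neighbourhood $O$ of $(w,b_0)$ in $V'\times\Pi$. Its fibre over $(w,b_0)$ is non-empty, by the last sentence of Step 1.

Let $\widetilde Q$ be the normalized blow-up of $Q$ along the ideal generated by the $n$ components of $p_0$. Let $D$ be its exceptional Cartier divisor. It is finite over a subset of $V\times\Pi\times\mathbb P^{n-1}$, and we have a proper map
$$\gamma:D\longrightarrow O\times\mathbb P^{n-1}.$$

The components of $D$ have dimension $\ge3n-3$, while the target has dimension $\le3n-4$. So $D$ is covered by compact curves in the fibres of $\gamma$. On these curves $\mathcal O(D)$ is trivial and $\psi$ has positive degree.

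Only finitely many components $D_i$ of $D$ meet the compact set over $(w,b_0)$. Write
$$\min_i\frac{\operatorname{ord}_{D_i}u}{\operatorname{ord}_{D_i}D}=\frac ak,\qquad k>0.$$
Over a smaller neighbourhood of $(w,b_0)$, the power $u^k$ is a holomorphic section of $\psi^{-k}\otimes\mathcal O(-aD)$. It does not vanish identically on a component attaining the minimum. But this bundle has negative degree on the curves covering that component. This contradiction completes the proof. ∎

Let $O_c$ be the variety of square matrices of size $c+1$, rank $\le1$ and trace $0$. For $c\ge2$ it has two small resolutions isomorphic to $T^*\mathbb P^c$. One records the image of the matrix, and the other its kernel.

**Theorem 4.3.** *Let $\varphi:Y\to X$ be a symplectic resolution of a normal variety. Let $Z$ be a component of the exceptional locus of codimension $c\ge2$, let $F$ be the fibre over a general point $x\in\varphi(Z)$, and let $Z_x$ be a component of $Z\cap F$.*

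(i) *$Z_x$ is isomorphic to $\mathbb P^c$.*

(ii) *If $Z_x$ meets no exceptional divisor, then $F=Z_x$. In that case, analytically near $x$, the morphism $\varphi$ is the product of $T^*\mathbb P^c\to O_c$ with a manifold.*

*Proof.* By Lemma 2.5 we may assume that $X$ is affine, $c=n$ and $Z=Z_x$.

(i) We must show that $\nu$ is injective. Suppose $\nu(w)=\nu(w')$ with $w\ne w'$. Let $f$ be the restriction of $\nu$ to a general line through $w'$, marked at $w'$. Since $\nu$ is birational, $(f,w)$ is outer.

The maps obtained from lines in $P$ form an open and closed set of stable maps, as in 4.1. So the connected component $V$ of $(f,w)$ consists of outer pairs whose curves are immersed lines. A line can be rotated about its marked point, so no fibre of $V\to P$ has an isolated point. This contradicts Proposition 4.2.

(ii) Suppose $F\ne Z$. By (a), some rational curve meets $Z$ without lying in it. So outer pairs exist. Let $d$ be their least degree.

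Given an outer pair of degree $d$, try to lift it component by component, starting from the marked point. The first component that fails to lift is itself outer, so it carries the whole degree. By stability it is the only component. By minimality it is not a multiple cover. Thus Proposition 4.2 applies, and $Z$ meets an exceptional divisor, contrary to the hypothesis.

So $F=Z$, and the local structure follows from Proposition 3.6. ∎

**Corollary 4.4.** *If $\varphi$ has no exceptional divisor, then $Z\mapsto\varphi(Z)$ is a bijection from the components of the exceptional locus to the components of $\operatorname{Sing}X$.*

*Proof.* By Theorem 4.3 (ii), $Z$ is the whole exceptional locus over a neighbourhood of a general point of $\varphi(Z)$. ∎

**Example 4.5.** The hypothesis on divisors is needed. Let $X=\{A\in\mathfrak{sl}_4\mid A^3=0\}$, and let $Y$ be the cotangent bundle of the variety of flags $V_1\subset V_2\subset\mathbb C^4$. The exceptional locus consists of the divisor $\{AV_2=0\}$ and the codimension two component $\{\operatorname{im}A\subset V_1\}$. The latter maps onto $O_3$, which is a proper subset of the irreducible singular locus $\{A^2=0\}$.

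## 5. The Nash problem for a variety with a symplectic resolution

From now on $X$ is an arbitrary variety. We use the terminology of [I1].

**5.1.** Let $\pi_X:X_\infty\to X$ be the space of arcs. A *resolution* is a proper birational morphism from a non-singular variety that is an isomorphism over $X\setminus\operatorname{Sing}X$. By the theorems of Nagata and Hironaka, a resolution of an open subset extends to a resolution of $X$.

A divisor over $X$ is *essential* if its centre on every resolution is a component of the inverse image of $\operatorname{Sing}X$. The *Nash components* are the components of $\pi_X^{-1}(\operatorname{Sing}X)$ not contained in $(\operatorname{Sing}X)_\infty$. The *Nash map* sends each of them to the valuation of its generic arc. It is an injection into the set of essential divisors.

Let $Z$ be a proper subvariety of a resolution $Y$. Let $E_Z$ be the divisor obtained by blowing up the generic point of $Z$. Let $C_Z\subset X_\infty$ be the closure of the image of $\pi_Y^{-1}(Z)$, and let $\alpha_Z$ be its generic point. Then $\alpha_Z$ is a fat arc with valuation $\operatorname{val}_{E_Z}$, and $C_Z$ depends only on $E_Z$. If an essential divisor $E$ has centre $Z$ on $Y$, then $E=E_Z$, as one sees by blowing up $Z$.

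Following Lejeune-Jalabert, we use *wedges* $\Phi:\operatorname{Spec}K[[s,t]]\to X$. The special arc of $\Phi$ is given by $s=0$, and its generic arc is the induced arc over $K((s))$.

**Lemma 5.2.** *Let $\Sigma\subsetneq X$ be closed, and let $Z$ be a component of its inverse image on a resolution $Y$.*

(i) *If $C_Z$ is not a component of $\pi_X^{-1}(\Sigma)$, there is a wedge over an algebraically closed field with special arc $\alpha_Z$ and generic arc in $\pi_X^{-1}(\Sigma)\setminus C_Z$.*

(ii) *Such a wedge does not lift to $Y$.*

*Proof.* Part (i) is Reguera's curve selection lemma [Re].

For (ii), a lift would send the closed point to the generic point of $Z$. It would send the generic point of $\{t=0\}$ to a generization of that point lying over $\Sigma$, hence to the same point. Then the generic arc would lie in $C_Z$. ∎

For exceptional divisors, the next lemma is essentially a special case of [dFD]. Its last step is Zariski's lemma on derivations.

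**Lemma 5.3.** *Let $\varphi:Y\to X$ be a symplectic resolution and let $\Sigma\subsetneq X$ be closed. If $Z$ is a component of $\varphi^{-1}(\Sigma)$ of least codimension $c$, then $C_Z$ is a component of $\pi_X^{-1}(\Sigma)$.*

*Proof.* Otherwise take a wedge $\Phi$ as in Lemma 5.2, and put $R=K[[s,t]]$.

Choose coordinates $y_1,\dots,y_{2n}$ at the generic point of $Z$ with $Z=\{y_1=\dots=y_c=0\}$. The special arc is $y_i=\sum_ja_{ij}t^j$. Here $a_{i0}=0$ for $i\le c$, and the other coefficients are algebraically independent. Extend the partial derivatives with respect to
$$a_{21},\dots,a_{c1},\ a_{c+1,0},\dots,a_{2n,0}$$
to derivations $\delta_2,\dots,\delta_{2n}$ of $K$. Let them act on $R$ coefficientwise, and put $\delta_0=\partial_s$, $\delta_1=\partial_t$.

Let $J_i$ be the value of $\Phi^*\omega^n$ on the derivations $\delta_j$ with $j\ne i$. For each height one prime $\mathfrak p$ of $R$, the map $\operatorname{Spec}R_{\mathfrak p}\to X$ lifts to $Y$. Hence $J_i\in R$.

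The centre of $\mathfrak p=(t)$ on $Y$ has codimension $\ge c$, and every $\delta_j$ except $\delta_1$ preserves $(t)$. So $t^{c-1}$ divides every $J_i$. On the other hand, the formula for the special arc shows that $J_0|_{s=0}$ has order exactly $c-1$. Therefore $J_0/t^{c-1}$ is a unit, and
$$\delta=\sum_i(-1)^i(J_i/J_0)\,\delta_i$$
is a derivation of $R$ with $\delta(s)=1$. By Cramer's rule it annihilates the functions pulled back from $X$.

The ring endomorphism $\sum_k(-s)^k\delta^k/k!$ of $R$ fixes those functions and sends $s$ to $0$. So $\Phi$ factors through its special arc, and hence lifts to $Y$. This contradicts Lemma 5.2 (ii). ∎

**Lemma 5.4.** *If a normal affine variety $X$ has a symplectic resolution, then it has one in which every fibre meeting an exceptional divisor is contained in the union of the exceptional divisors.*

*Proof.* Let $D_i$ be the exceptional divisors of a symplectic resolution $Y$, and let $I$ be the ideal of the union of their images. For general $g\in I$, write
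$$\operatorname{div}_Y(g)=D+B,\qquad D=\sum_i\operatorname{val}_{D_i}(I)\,D_i.$$
As $g$ varies, $B$ moves without fixed components.

Run the minimal model program over $X$ for $K_Y+\epsilon B\equiv\epsilon B$, with $\epsilon>0$ small [BCHM]. It consists of flops. It ends with a projective crepant model $Y'$ that is $\mathbb Q$-factorial and terminal, and on which the transform of $-D$ is nef over $X$.

Namikawa [Na, Corollary 31] proved that if one such model of an affine symplectic variety is non-singular, then all are. So $Y'$ is a symplectic resolution. By the negativity lemma [KM, Lemma 3.39], each of its fibres is either contained in the transform of $D$ or disjoint from it. ∎

**Theorem 5.5.** *Let $X$ be a variety, not necessarily normal, that has a projective symplectic resolution. Then the Nash map*
$$\{\text{Nash components of }X\}\longrightarrow\{\text{essential divisors over }X\}$$
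*is bijective.*

*Proof.* Let $E$ be an essential divisor. Since resolutions of open subsets extend, we may assume that $X$ is affine. Let $\overline X$ be its normalization, and choose $Y\to\overline X$ as in Lemma 5.4. Then $E=E_Z$ for a component $Z$ of the inverse image of $\operatorname{Sing}X$.

We must show that $C_Z$ is a Nash component. If $Z$ is a divisor, this is Lemma 5.3. So let $Z$ have codimension $c\ge2$, and suppose that there is a wedge $\Phi$ as in Lemma 5.2, with $\Sigma=\operatorname{Sing}X$. Since $\Phi$ is dominant and its source is normal, it lifts to $\overline X$.

**Case 1.** *$Z$ is not contained in the exceptional locus of $Y\to\overline X$.*

Then $Y\to\overline X$ is an isomorphism over the image of the closed point of the wedge. So $\Phi$ lifts to $Y$, a contradiction.

**Case 2.** *$Z$ is contained in that exceptional locus.*

Then $Z$ is one of its components. By the choice of $Y$, the fibre over a general point $x$ of the image of $Z$ meets no exceptional divisor. By Theorem 4.3 and Artin approximation [Ar], $(\overline X,x)$ and $(O_c\times\mathbb A^k,0)$ have a common étale neighbourhood, where $k=\dim X-2c$.

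The analytic local class group of this germ is $\mathbb Z$, and its two small resolutions correspond to the two signs. Let $A$ be the image on $\overline X$ of an ample divisor of $Y$. Near $x$, the morphisms from
$$Y\qquad\text{and}\qquad Y^+=\operatorname{Proj}\bigoplus_{m\ge0}\mathcal O_{\overline X}(-mA)$$
are therefore, étale locally, these two small resolutions.

Extend $Y^+$ to a resolution of $\overline X$, hence of $X$. Since $E$ is essential, its centre $Z^+$ there is a component of the inverse image of $\operatorname{Sing}X$, and $C_{Z^+}=C_Z$. By Lemma 5.2 (ii), $\Phi$ lifts neither to $Y$ nor to $Y^+$.

However, $\Phi$ lifts to the étale neighbourhood, and so gives a matrix of rank one over $K[[s,t]]$. This ring is factorial, so the matrix is the product $\mathbf x\otimes\mathbf y$ of a column and a row. On $T^*\mathbb P^c$, the matrix entries generate the ideal of the zero section. Along $\alpha_Z$ this ideal has order one. Hence $\mathbf x$ or $\mathbf y$ has an entry that is a unit. Then $[\mathbf x]$ or $[\mathbf y]$ defines a lift of $\Phi$ to one of the two small resolutions. This is a contradiction. ∎

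**Corollary 5.6.** *Let $Y\to X$ be a symplectic resolution of a normal variety. The essential divisors over $X$, and hence the Nash components, are given by*

(i) *the exceptional divisors of $Y$, and*

(ii) *for each component $S$ of $\operatorname{Sing}X$ of codimension $\ge4$, the unique divisor obtained by blowing up $X$ at the generic point of $S$.*

*Proof.* The divisors in (i) are the crepant divisors, so they do not depend on $Y$. They come from Nash components by Lemma 5.3, and their images have codimension two by Lemma 2.5.

If $S$ is as in (ii), it therefore lies in none of these images. By Theorem 4.3, exactly one exceptional component $Z$ dominates $S$, and $E_Z$ is the divisor in (ii). The image of no other exceptional component contains $S$, so $C_Z$ is a Nash component.

Conversely, every essential divisor not in (i) falls under Case 2 of the preceding proof. The local structure found there shows that it is one of those in (ii). ∎

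In particular, the generic arc of every Nash component is centred at a generic point of the singular locus. The variety of Example 4.5 has exactly one essential divisor.

We finish with the local problem of [I2]. The *local Nash components* at $x$ are the components of $\pi_X^{-1}(x)$ not contained in $(\operatorname{Sing}X)_\infty$.

**Theorem 5.7.** *Let $\varphi:Y\to X$ be a symplectic resolution, and let $x\in\operatorname{Sing}X$ be a closed point with equidimensional fibre. Then $Z\mapsto C_Z$ is a bijection from the components of $\varphi^{-1}(x)$ to the local Nash components at $x$. In particular, the local Nash map at $x$ is bijective.*

*Proof.* An arc not contained in $\operatorname{Sing}X$ lifts to $Y$, so every local Nash component is some $C_Z$. Every $C_Z$ is a component by Lemma 5.3. They are distinct because their valuations are distinct. Finally, every essential divisor over $(X,x)$ is one of the $E_Z$, as in 5.1. ∎

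**Example 5.8.** Let $X$ be the nilpotent cone of a semisimple Lie algebra. The fibres of its Springer resolution are equidimensional [Sp]. So the local Nash components at a singular point $e$ correspond to the components of the Springer fibre of $e$. For $\mathfrak{sl}_m$ and $e$ of Jordan type $\lambda$, their number is the number of standard Young tableaux of shape $\lambda$. For subregular $e$ in a simple Lie algebra of type $A$, $D$ or $E$, they correspond to the nodes of the Dynkin diagram, as in the McKay correspondence.
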